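\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\hh}{\mathbb{H}}
\newcommand{\vv}{\mathbb{V}}
\newcommand{\xx}{\mathbb{X}}
\newcommand{\yy}{\mathbb{Y}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ue}{u^{\varepsilon}}
\newcommand{\HS}{\mathcal{L}_2}

\title{Large deviations for fractional stochastic partial differential
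equations with L\'evy noise: a short proof by feedback control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the large deviation principle of Xu,
Caraballo and Valero for fractional reaction-diffusion equations with small
Brownian and Poisson noise, in the uniform topology. First, we let a
controlled path pursue the random solution under an explicit feedback.
It\^o's formula bounds the squared error of the pursuit, plus the cost of the
control, by the logarithm of one exponential martingale. This gives the upper
bound. Next, the same formula gives the lower bound after a change of measure
with a deterministic control. The proof uses no variational representation,
tightness, compact embedding or moment estimate. It also removes the
restriction on the degree of the nonlinearity, as we illustrate with the
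Chafee-Infante equation.
\end{abstract}

\section{Introduction}

We study the behavior, as $\eps\to0$, of the solutions of
\begin{equation}\label{eq:spde}
\begin{cases}
d\ue+\big((-\Delta)^\gamma\ue+\delta\ue+F(\ue)\big)dt
=\sqrt\eps\,g(t,\ue)\,dW
+\eps\displaystyle\int_Eh(t,\ue(t-),\xi)\,\tilde N(dt,d\xi)
&\text{in }\OO,\\[1ex]
\ue=0\ \text{ on }\mathbb R^d\setminus\OO,\qquad \ue(0)=u_0,
\end{cases}
\end{equation}
on a time interval $[0,T]$. Here $\OO\subset\mathbb R^d$ is a bounded domain,
$\gamma\in(0,1)$, $\delta>0$, and $F$ is dissipative with growth of order $p$.
The noise consists of a cylindrical Wiener process $W$ and an independent
Poisson random measure $N$ with intensity $\eps^{-1}dt\,\lambda(d\xi)$, whose
compensated version is $\tilde N$.

The Main Theorem of Xu, Caraballo and Valero \cite[Section 6.5]{XCV} is a
large deviation principle (LDP) for \eqref{eq:spde}, under the restriction
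$2<p+1\le 2d/(d-2\gamma)$. Their proof follows the weak convergence method,
which rests on the variational representation of Budhiraja, Dupuis and
Maroulas \cite{BDM}; see also \cite{BCD}. It involves Galerkin approximations,
fractional Sobolev estimates in time, tightness in two path spaces and a
Skorokhod representation.

The criteria of \cite{MSZ,LSZZ} shorten this method by removing the tightness
arguments. The simplest treatment of a comparable equation known to us is that
of Wu, Zhai and Zhu \cite{WZZ}, for pure jump noise, where compact embeddings
are avoided as well. That proof still depends on the variational
representation. It needs a Yamada-Watanabe solution map, the identification
and estimation of a stochastic equation with random controls, and a time
discretization for the continuity of the skeleton map. The weak convergence
method also underlies recent work on equations with jumps, such as \cite{GaS}.

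Our goal is to prove the theorem of \cite{XCV} without these tools. The idea
can be seen for $\ue=\sqrt\eps W$ in dimension one. Let $v$ start at $0$ and
pursue $\ue$ with velocity $v'=\sigma:=a(\ue-v)$, where $a$ is a large
constant. It\^o's formula gives
\[
\frac a2|\ue(t)-v(t)|^2+\frac12\int_0^t\sigma^2ds
=\Big(\sqrt\eps\int_0^t\sigma\,dW-\frac12\int_0^t\sigma^2ds\Big)
+\frac{a\eps t}2 .
\]
The bracket is $\eps$ times the logarithm of an exponential martingale. So,
outside an event of probability $e^{aT/2}e^{-R/\eps}$, the left-hand side
never exceeds $R$. Then $\ue$ stays within $\sqrt{2R/a}$ of a path of action
at most $R$, which is the upper bound in the form of Freidlin and Wentzell
\cite{FW}. For \eqref{eq:spde} the computation is the same: the drift is
discarded by monotonicity, and the feedback is the control that gives equality
in Young's inequality.

The pursuit is a version of the control with a guide of Krasovskii and
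Subbotin \cite{KS}, which Averboukh \cite{Av} used to track Markov chains in
mean square. Rakhlin and Sridharan \cite{RS} obtain martingale tail bounds in
a related way, from pathwise inequalities for online gradient descent. The
quadratic penalty is familiar from the Hamilton-Jacobi approach to large
deviations \cite{FK,SZ}. We have not found this argument for the
Freidlin-Wentzell upper bound in the literature. Our lower bound is the
classical change of measure \cite{FW}. The use of Young's inequality and of
weak compactness for jump controls comes from \cite{BDM,BCD}, and freezing
the coefficients to solve the skeleton equation is also done in \cite{WZZ}.
For the compactness of the level sets, we replace time discretization by
Helly's selection theorem.

Besides textbook analysis and stochastic calculus, we quote three results:
Brezis' existence theorem for gradient flows, It\^o's formula for the squared
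norm, and Girsanov's theorem for deterministic controls. No lemma of
\cite{XCV} is used, and the restriction on $p$ is not needed.

Section \ref{s2} contains the hypotheses and one integrability lemma. Section
\ref{s3} is deterministic and treats the skeleton equation. The LDP is proved
in Section \ref{s4}, and Section \ref{s5} gives an example.

\section{Preliminaries}\label{s2}

\subsection{Fractional setting}

Let $\hh=L^2(\OO)$, with norm $|\cdot|$ and inner product $(\cdot,\cdot)$.
Functions are extended by zero outside $\OO$. Let
$\vv=\hh\cap H^\gamma(\mathbb R^d)$, with norm $\|\cdot\|$. The operator
$A=(-\Delta)^\gamma+\delta:\vv\to\vv^*$ is bounded and symmetric, and
$\langle Ax,x\rangle\ge c\|x\|^2$ for some $c>0$. We use nothing else about it.

The function $F\in C^1(\mathbb R)$ satisfies, for some $p\geq1$ and $k_j>0$,
\[
(F_1)\ |F(s)|\le k_1(1+|s|^p),\qquad
(F_2)\ sF(s)\ge-k_2+k_3|s|^{p+1},\qquad
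(F_3)\ F'(s)\ge-k_4 .
\]
Put $q=(p+1)/p$ and
\[
\xx=\vv\cap L^{p+1}(\OO),\qquad
\yy=L^2(0,T;\vv)\cap L^{p+1}(0,T;L^{p+1}(\OO)).
\]
The space $\xx$ is separable, reflexive and dense in $\hh$. Define
$\cA:\xx\to\xx^*$ by $\cA x=Ax+F(x)+k_4x$. By $(F_1)$-$(F_3)$,
\begin{equation}\label{eq:mono}
\langle\cA x-\cA x',x-x'\rangle\ge0,\qquad
c\|\cA x\|_{\xx^*}-C\le\|x\|^2+\|x\|_{p+1}^{p+1}
\le C\langle\cA x,x\rangle+C' .
\end{equation}

We write $\mathbf D=\mathbf D([0,T];\hh)$ for the c\`adl\`ag paths and
$|y|_t=\sup_{s\le t}|y(s)|$. The space $\mathbf D$ always carries the norm
$|\cdot|_T$. The projection of $\hh$ onto the closed ball of radius $r$ is
denoted by $\Pi_r$.

\subsection{Stochastic setting and assumptions}

Let $U$ be a separable Hilbert space and $\lambda$ a $\sigma$-finite measure
on a locally compact Polish space $E$. Put $\lambda_T=dt\otimes\lambda$ and
fix sets $E_j\uparrow E$ of finite measure. On a stochastic basis satisfying
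the usual conditions, $W$ is a cylindrical Wiener process in $U$, and $N$ is
an independent Poisson random measure with compensator $\eps^{-1}\lambda_T$.

The hypotheses on the noise are those of \cite[Sections 2.2 and 6.4]{XCV}. The
map $g$ goes from $[0,T]\times\hh$ to the Hilbert-Schmidt operators
$\HS=\HS(U;\hh)$, and
\begin{itemize}
\item[$(g_1)$] $\|g(t,x)-g(t,x')\|^2_{\HS}\le L_g(r)|x-x'|^2$ whenever
$|x|,|x'|\le r$;
\item[$(g_2)$] $\|g(t,x)\|^2_{\HS}\le C_g(1+|x|^2)$;
\item[$(g_3)$] $g(\cdot,x)$ is measurable for each $x$.
\end{itemize}
The map $h:[0,T]\times\hh\times E\to\hh$ is measurable and satisfies two
conditions.

\begin{condition}\label{con1}
For all $t,x,x'$,
\[
\int_E|h(t,x,\xi)|^2\lambda(d\xi)\le C_h(1+|x|^2),\qquad
\int_E|h(t,x,\xi)-h(t,x',\xi)|^2\lambda(d\xi)\le L_h|x-x'|^2 .
\]
\end{condition}

\begin{condition}\label{con2}
There is $\theta>0$ such that $e^{\theta k^2}$ is integrable on every set of
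finite $\lambda_T$-measure, where
\[
k(t,\xi)=\max\Big\{\sup_x\frac{|h(t,x,\xi)|}{1+|x|},\
\sup_{x\ne x'}\frac{|h(t,x,\xi)-h(t,x',\xi)|}{|x-x'|}\Big\}.
\]
\end{condition}

In \cite{XCV}, Condition \ref{con2} is stated for each supremum separately,
which is equivalent. The next lemma is all that we need from it.

\begin{lemma}\label{lem:int}
For every $a>0$ there is $m_a\in L^1(0,T)$ such that
\begin{equation}\label{eq:int}
\int_E\varphi^2e^{a\varphi+\theta\varphi^2/2}\,d\lambda\le m_a(t)
\end{equation}
whenever $\varphi=|h(t,x,\cdot)|/(1+|x|)$ or
$\varphi=|h(t,x,\cdot)-h(t,x',\cdot)|/|x-x'|$. In particular, with
$\theta_r=\frac{\theta}{2(1+r)^2}$ and $m_{a,r}=(1+r)^2m_{a(1+r)}$,
\begin{equation}\label{eq:int2}
\int_E|h|^2e^{a|h|+\theta_r|h|^2}d\lambda\le m_{a,r}(t)
\qquad\text{for }h=h(t,x,\cdot),\ |x|\le r .
\end{equation}
\end{lemma}

\begin{proof}
We claim that $\lambda_T(k>n)<\infty$ for some $n$. Otherwise, since
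$\lambda_T$ is $\sigma$-finite and has no atoms, there are sets
$B_n\subset\{k>n\}$ of measure $n^{-2}$. Their union has finite measure, and
the integral of $e^{\theta k^2}$ over it is at least $n^{-2}e^{\theta n^2}$
for every $n$. This contradicts Condition \ref{con2}.

Fix such an $n$ and note that $\varphi\le k$. Where $k\le n$, the integrand in
\eqref{eq:int} is at most $e^{an+\theta n^2}\varphi^2$. Where $k>n$, it is at
most $C_ae^{\theta k^2}$. By Condition \ref{con1} we may take
\[
m_a(t)=(C_h+L_h)e^{an+\theta n^2}
+C_a\int_{\{k(t,\cdot)>n\}}e^{\theta k(t,\xi)^2}\lambda(d\xi).\qedhere
\]
\end{proof}

We set $h=0$ on the null set of times where the last integral is infinite.
This changes none of the equations below.

\begin{remark}\label{rem:env}
The two conditions do not imply $k\in L^2(\lambda_T)$. Take $E=\mathbb N$ with
counting measure and $h(t,x,n)=(x,e_n)e_n$, where $(e_n)$ is an orthonormal
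basis of $\hh$. Both conditions hold, and both suprema equal $1$. Square
integrability of these suprema is part of the conclusion of
\cite[Lemma 6.7]{XCV}, and it is assumed in \cite{WZZ}. We do not use it.
\end{remark}

Fix a deterministic $u_0\in\hh$. A \emph{solution} of \eqref{eq:spde} is an
adapted process $u=\ue$, with paths in $\mathbf D\cap\yy$, such that
\begin{equation}\label{eq:sol}
u(t)+\int_0^t\cA u\,ds=u_0+k_4\int_0^tu\,ds+Z(t)\quad\text{in }\xx^*,
\end{equation}
where
\[
Z(t)=\sqrt\eps\int_0^tg\,dW+\eps\int_0^t\!\!\int_Eh\,d\tilde N,\qquad
[Z]_t=\eps\int_0^t\|g\|_{\HS}^2ds+\eps^2\int_0^t\!\!\int_E|h|^2dN .
\]
Here $g$ and $h$ are evaluated at $u(s-)$. This notion includes the solutions
of \cite{XCV}. As there, the LDP is a statement about given solutions, and
their existence is a separate question. We use neither their uniqueness nor
any of their moments.

We need the following case of It\^o's formula \cite[Theorem 2.1]{GS}.

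\begin{lemma}\label{lem:ito}
Let $Z$ be a locally square integrable c\`adl\`ag martingale in $\hh$ with
$Z(0)=0$. Let $f=f_1+f_2$, where $f_1$ and $f_2$ are progressively measurable
with paths in $L^2(0,T;\vv^*)$ and $L^q(0,T;L^q(\OO))$, respectively. Let $w$
be adapted, with paths in $\mathbf D\cap\yy$ and deterministic $w(0)$, and
suppose that $w(t)=w(0)+\int_0^tf\,ds+Z(t)$ in $\xx^*$. Then
\[
|w(t)|^2=|w(0)|^2+2\int_0^t\langle f,w\rangle ds+2\int_0^t(w(s-),dZ)+[Z]_t .
\]
\end{lemma}

\subsection{Controls and the rate function}

Put $\ell(\rho)=\rho\log\rho-\rho+1$ and $\Phi(z)=e^z-1-z$. Then
$0\le\Phi(z)\le\Phi(|z|)\le z^2e^{|z|}$. For $z\in\mathbb R$ and $\rho\ge0$,
Young's inequality and its equality case read
\begin{equation}\label{eq:young}
|z|\,|\rho-1|\le\Phi(|z|)+\ell(\rho),\qquad z(e^z-1)=\Phi(z)+\ell(e^z).
\end{equation}
A \emph{control} is a pair $\pi=(\sigma,\rho)$ of measurable maps
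$\sigma:[0,T]\to U$ and $\rho:[0,T]\times E\to[0,\infty)$ with
$L_T(\pi)<\infty$, where
\[
L_t(\pi)=\int_0^tc_\pi(s)\,ds,\qquad
c_\pi(s)=\frac12\|\sigma(s)\|_U^2+\int_E\ell(\rho(s,\xi))\lambda(d\xi).
\]
Its \emph{skeleton} $u^\pi\in C([0,T];\hh)\cap\yy$ is the solution of
\begin{equation}\label{eq:skel}
\frac{du^\pi}{dt}+\cA u^\pi=b_\pi(t,u^\pi),\qquad u^\pi(0)=u_0,
\end{equation}
where
\[
b_\pi(t,x)=k_4x+g(t,x)\sigma(t)
+\int_Eh(t,x,\xi)(\rho(t,\xi)-1)\lambda(d\xi).
\]
The terms containing $k_4$ cancel, so this is the skeleton equation of
\cite{XCV}. We prove in Section \ref{s3} that it is well posed. Define, with
$\inf\emptyset=\infty$,
\[
I(y)=\inf\{L_T(\pi):u^\pi=y\}\quad(y\in\mathbf D),\qquad
\cK_R=\{u^\pi:L_T(\pi)\le R\}.
\]

For $\varphi$ as in Lemma \ref{lem:int}, \eqref{eq:young} gives
$\int_E\varphi|\rho-1|d\lambda\le m_1+c_\pi$. Also $\|\sigma\|_U\le1+c_\pi$.
Hence, with $\beta_\pi=C(1+m_1+c_\pi)$ and constants independent of $\pi$,
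\begin{equation}\label{eq:b}
|b_\pi(t,x)|\le\beta_\pi(t)(1+|x|),\qquad
|b_\pi(t,x)-b_\pi(t,x')|\le C_r\beta_\pi(t)|x-x'|
\quad\text{if }|x|,|x'|\le r .
\end{equation}

\section{Well-posedness and compactness for the skeleton equation}\label{s3}

We start with a prescribed right-hand side.

\begin{lemma}\label{lem:S}
For $f\in L^1(0,T;\hh)$, the problem $v'+\cA v=f$, $v(0)=u_0$, has a unique
solution $v=Sf$ in $C([0,T];\hh)\cap\yy$. The map $S$ sends bounded sets of
$L^1(0,T;\hh)$ to bounded sets of this space, and
\begin{equation}\label{eq:S}
|Sf(t)-S\bar f(t)|^2\le2\int_0^t(f-\bar f,Sf-S\bar f)\,ds,\qquad
|Sf-S\bar f|_t\le2\int_0^t|f-\bar f|\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:ito} with $Z=0$ and monotonicity.

For existence, let $G(s)=\int_0^sF+k_4s^2/2$. Put
$J(x)=\frac12\langle Ax,x\rangle+\int_\OO G(x)$ on $\xx$ and $J=\infty$ on
$\hh\setminus\xx$. The function $G$ is convex and $G(s)\ge c|s|^{p+1}-C$. Thus
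$J$ is convex, lower semicontinuous on $\hh$ and densely defined. For such a
functional and $f\in L^2(0,T;\hh)$, Brezis' theorem
\cite[Th\'eor\`emes 3.4 and 3.6]{Br} provides $v\in C([0,T];\hh)$, locally
absolutely continuous on $(0,T]$, with $v(0)=u_0$, $f-v'\in\partial J(v)$
a.e., and $J(v)\in L^1(0,T)$. The last property gives $v\in\yy$. Since $\cA$
is the derivative of $J$ on $\xx$, we have $v'+\cA v=f$.

For square integrable data, Lemma \ref{lem:ito} and monotonicity give the
first inequality in \eqref{eq:S}, and the second follows from it. They also
give $\int_0^T\langle\cA v,v\rangle dt\le\frac12|u_0|^2+|v|_T\|f\|_{L^1}$. By
\eqref{eq:mono}, $v$ is therefore bounded in $C([0,T];\hh)\cap\yy$ in terms of
$\|f\|_{L^1}$.

Finally, approximate $f\in L^1$ by $f_n\in L^2$. Then $Sf_n$ converges
uniformly, and weakly in $\yy$, to some $v$. The functions $F(Sf_n)$ are
bounded in $L^q$ and converge in measure, hence weakly, to $F(v)$. The
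equation and all the estimates pass to the limit.
\end{proof}

Suppose that $B:[0,T]\times\hh\to\hh$ is measurable, $B(\cdot,0)$ is
integrable, and $B(t,\cdot)$ has a Lipschitz constant $\beta(t)$ with
$\beta\in L^1(0,T)$. By \eqref{eq:S}, the Picard iterates
\begin{equation}\label{eq:picard}
v_0\equiv u_0,\qquad v_{n+1}=S[B(\cdot,v_n)]
\end{equation}
satisfy $|v_{n+1}-v_n|_t\le\frac1{n!}(2\int_0^t\beta)^n|v_1-v_0|_T$. So they
converge uniformly to a solution of $v=S[B(\cdot,v)]$.

Equation \eqref{eq:skel} says that $u^\pi=S[b_\pi(\cdot,u^\pi)]$. We now show
that any path which nearly satisfies this identity is close to $u^\pi$.

\begin{proposition}\label{pro:stab}
Equation \eqref{eq:skel} has a unique solution for every control $\pi$.
Moreover, for every $R>0$ there are constants $r$ and $K$ with the following
property. If $t\le T$, $L_t(\pi)\le R$, $y\in\mathbf D$ and
\[
\big|y-S[b_\pi(\cdot,y)]\big|_t\le\eta\le1,
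\]
then $|y|_t\le r$ and $|y-u^\pi|_t\le K\eta$.
\end{proposition}

\begin{proof}
We have $\int_0^t\beta_\pi\le\Gamma:=C(T+\|m_1\|_{L^1}+R)$. By \eqref{eq:b}
and \eqref{eq:S}, for $s\le t$,
\[
1+|y|_s\le2+|S0|_T+2\int_0^s\beta_\pi(s')(1+|y|_{s'})\,ds' .
\]
Gronwall's lemma gives $|y|_t\le r:=(2+|S0|_T)e^{2\Gamma}$.

The same bound holds with $b_\pi(s,\Pi_rx)$ in place of $b_\pi(s,x)$. Take
$t=T$ and $R\ge L_T(\pi)$. The equation with this truncated coefficient has a
solution by \eqref{eq:picard}. It is bounded by $r$, so it solves
\eqref{eq:skel}.

For general $t$ and $R$, both $y$ and $u^\pi$ are bounded by $r$ on $[0,t]$.
Hence
\[
|y-u^\pi|_s\le\eta+2C_r\int_0^s\beta_\pi(s')|y-u^\pi|_{s'}\,ds',
\]
and we may take $K=e^{2C_r\Gamma}$. The case $\eta=0$ gives uniqueness.
\end{proof}

\begin{proposition}\label{pro:comp}
For every $R>0$, the set $\cK_R$ is compact in $C([0,T];\hh)$.
\end{proposition}

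\begin{proof}
Let $\pi_n=(\sigma_n,\rho_n)$ satisfy $L_T(\pi_n)\le R$. We pass to
subsequences without changing the notation.

\textbf{Step 1.} Since $\ell$ is superlinear, the Dunford-Pettis theorem
allows us to assume that $\rho_n\to\rho$ weakly in $L^1([0,T]\times E_j)$ for
every $j$. We may also assume that $\sigma_n\to\sigma$ weakly in
$L^2(0,T;U)$. By convexity and Fatou's lemma, $\pi=(\sigma,\rho)$ satisfies
$L_T(\pi)\le R$. Put
\[
y=u^\pi,\qquad w_n=S[b_{\pi_n}(\cdot,y)]-y .
\]
By Proposition \ref{pro:stab}, applied to $\pi_n$ and $y$, it suffices to
prove that $|w_n|_T\to0$.

\textbf{Step 2.} By \eqref{eq:b}, Lemma \ref{lem:S} and \eqref{eq:mono}, the
sequence $w_n$ is bounded in $C([0,T];\hh)$ and $w_n'$ is bounded in
$L^1(0,T;\xx^*)$. Let $|w_n|$ attain its maximum at $t_n$, and put
$\zeta_n=1_{[0,t_n]}w_n$. For $e\in\xx$, the functions $(\zeta_n,e)$ have
uniformly bounded variation. Apply Helly's theorem for $e$ in a countable
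subset of $\xx$ that is dense in $\hh$. We may then assume that
$\zeta_n(t)\to\zeta(t)$ weakly in $\hh$ for every $t$.

Evaluate $g$ and $h$ along $y$, and put $z_n=(h,\zeta_n)$. By \eqref{eq:S} at
time $t_n$,
\begin{equation}\label{eq:comp}
\frac12|w_n|_T^2\le\int_0^T(\sigma_n-\sigma,g^*\zeta_n)_U\,dt
+\int(\rho_n-\rho)z_n\,d\lambda_T .
\end{equation}
Each operator $g^*$ is compact, so $g^*\zeta_n\to g^*\zeta$ strongly in
$L^2(0,T;U)$ by dominated convergence. Thus the first integral tends to zero.

\textbf{Step 3.} We have $z_n\to z:=(h,\zeta)$ pointwise and $|z_n|\le C|h|$.
Let $z^j=z\,1_{\{\xi\in E_j,\,|z|\le j\}}$. By \eqref{eq:young}, for every
$a>0$,
\[
\Big|\int(\rho_n-\rho)z_n\,d\lambda_T\Big|
\le\Big|\int(\rho_n-\rho)z^j\,d\lambda_T\Big|
+\frac2a\Big(R+\int\Phi(a|z_n-z^j|)\,d\lambda_T\Big).
\]
The last integrand is dominated by $\Phi(2aC|h|)$, which is integrable by
\eqref{eq:int2}. Let $n\to\infty$, then $j\to\infty$, then $a\to\infty$. This
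shows that the second integral in \eqref{eq:comp} also tends to zero.
\end{proof}

\section{Large deviation principle}\label{s4}

\subsection{Main result}

\begin{theorem}[Main Theorem]\label{thm:main}
Assume $(F_1)$-$(F_3)$, $(g_1)$-$(g_3)$ and Conditions
\ref{con1}-\ref{con2}. Let $u_0\in\hh$, and for each $\eps>0$ let $\ue$ solve
\eqref{eq:spde}. Equip $\mathbf D$ with the topology of uniform convergence.
Then the sets $\{I\le R\}$ are compact, and for every closed
$\mathbf C\subset\mathbf D$ and every open $\mathbf G\subset\mathbf D$,
\[
\limsup_{\eps\to0}\eps\log\PP(\ue\in\mathbf C)\le-\inf_{\mathbf C}I,\qquad
\liminf_{\eps\to0}\eps\log\PP(\ue\in\mathbf G)\ge-\inf_{\mathbf G}I .
\]
\end{theorem}

Since $\mathbf D$ is not separable, the sets in these bounds need not be
events. In that case the bounds hold with outer and inner probability,
respectively.

From now on $u=\ue$, and $g$, $h$ are evaluated at $u(t-)$. Both bounds come
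from the following inequality.

\begin{lemma}\label{lem:key}
Let $f$ be progressively measurable with paths in $L^1(0,T;\hh)$. Then $Sf$ is
adapted, and $w=u-Sf$ satisfies, almost surely and for all $t\le T$,
\begin{equation}\label{eq:key}
\frac12|w(t)|^2\le\int_0^t(w(s-),dZ)-\int_0^t(w,f-k_4u)\,ds+\frac12[Z]_t .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:S}, $Sf(t)$ is a continuous function of $f|_{[0,t]}\in L^1$, so
$Sf$ is adapted. We have $w(0)=0$ and
\[
dw=-(\cA u-\cA Sf)\,dt-(f-k_4u)\,dt+dZ .
\]
If $f$ is bounded, \eqref{eq:key} follows from Lemma \ref{lem:ito} and
monotonicity. In general, apply this to $f_n=f1_{\{|f|\le n\}}$. Since
$Sf_n\to Sf$ uniformly, the stochastic integrals converge uniformly in
probability, and \eqref{eq:key} passes to the limit.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{pro:up}
For all $R,\alpha>0$ there are $C,\eps_0>0$ such that
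\[
\PP\big(\operatorname{dist}(\ue,\cK_R)\ge\alpha\big)\le Ce^{-R/\eps}
\qquad\text{for }0<\eps\le\eps_0 .
\]
\end{proposition}

\begin{proof}
Take $r$ and $K$ from Proposition \ref{pro:stab}. Choose $\eta\in(0,1]$ with
$K\eta<\alpha$, and put $a=2R/\eta^2$.

\textbf{Step 1. The feedback.} For $\psi\in\hh$, define
\[
D(t,\psi)=gg^*\psi+\int_Eh\,(e^{(h,\psi)}-1)\,d\lambda,\qquad
\cH(t,\psi)=\frac12\|g^*\psi\|_U^2+\int_E\Phi((h,\psi))\,d\lambda .
\]
We have $D(t,0)=0$. On the ball $|\psi|\le a$, the map $D(t,\cdot)$ has
Lipschitz constant at most
$\|g\|_{\HS}^2+\int_E|h|^2e^{a|h|}d\lambda$. Each path of $u$ is bounded, so
this constant is integrable in $t$ by $(g_2)$ and \eqref{eq:int2}. Hence the
iteration \eqref{eq:picard} gives, path by path, a solution $v$ of
\[
v=S[k_4u+D(\cdot,\psi)],\qquad\psi(t)=a\,\Pi_1\big(u(t-)-v(t)\big).
\]
The iterates are continuous and adapted. Hence so is $v$, and $\psi$ is
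predictable. Define $\pi=(\sigma,\rho)$ by
\[
\sigma=g^*\psi,\qquad\rho=e^{z},\qquad\text{where }z=(h,\psi).
\]
The equality in \eqref{eq:young} gives
\begin{equation}\label{eq:dual}
(\psi,D(t,\psi))=\cH(t,\psi)+c_\pi(t).
\end{equation}
In particular $L_T(\pi)<\infty$. So each realization of $\pi$ is a control,
and $v=S[b_\pi(\cdot,u)]$.

\textbf{Step 2. Stopping.} Put $w=u-v$ and
\[
Y_t=\frac a2|w(t)|^2+L_t(\pi),\qquad
\tau=\inf\{t\in[0,T]:Y_t>R\},
\]
with $\inf\emptyset=\infty$. If $t\le T$ and $t<\tau$, then $|w|_t\le\eta$ and
$L_t(\pi)\le R$. Proposition \ref{pro:stab} gives $|u|_t\le r$ and
$|u-u^\pi|_t<\alpha$. This has two consequences. First,
$\operatorname{dist}(u,\cK_R)<\alpha$ on $\{\tau=\infty\}$, so it suffices to
estimate $\PP(\tau\le T)$. Second, on $(0,\tau\wedge T]$ we have
$|u(t-)|\le r$ and $\psi(t)=a\,w(t-)$.

\textbf{Step 3. The exponential martingale.} Let $t\le\tau\wedge T$. Multiply
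\eqref{eq:key} by $a$ and use \eqref{eq:dual}. This gives
\begin{equation}\label{eq:Y}
Y_t\le\int_0^t(\psi,dZ)+\frac a2[Z]_t-\int_0^t\cH(s,\psi)\,ds
=\eps M_t+\frac{a\eps}2\int_0^t\|g\|_{\HS}^2ds-\int_0^t\cH(s,\psi)\,ds,
\end{equation}
where, with $\chi=a\eps|h|^2/2$,
\[
M_t=\frac1{\sqrt\eps}\int_0^t(\sigma,dW)_U
+\int_0^t\!\!\int_Ez\,d\tilde N+\int_0^t\!\!\int_E\chi\,dN .
\]
Define
\[
\Lambda_t=\int_0^t\Big(\frac12\|\sigma\|_U^2
+\int_E(e^{z+\chi}-1-z)\,d\lambda\Big)ds .
\]
Let $\eps\le\eps_0:=2\theta_r/a$. Since $|z|\le a|h|$ and
$e^\chi-1\le\chi e^\chi$, estimate \eqref{eq:int2} gives
\begin{equation}\label{eq:Lambda}
0\le\Lambda_t-\int_0^t\cH(s,\psi)\,ds
=\int_0^t\!\!\int_Ee^z(e^\chi-1)\,d\lambda\,ds
\le\frac{a\eps}2\|m_{a,r}\|_{L^1} .
\end{equation}
In particular $\Lambda_t$ is finite. By It\^o's formula,
$\cE_t=\exp(M_t-\Lambda_t/\eps)$ satisfies, up to time $\tau\wedge T$,
\[
d\cE_t=\cE_{t-}\Big(\frac1{\sqrt\eps}(\sigma,dW)_U
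+\int_E(e^{z+\chi}-1)\,d\tilde N\Big).
\]
The stopped process is thus a positive local martingale, and
$\EE\,\cE_{\tau\wedge T}\le1$. By \eqref{eq:Y} and \eqref{eq:Lambda},
\[
Y_t\le\eps\log\cE_t+C_1\eps,\qquad
C_1=\frac a2\big(TC_g(1+r^2)+\|m_{a,r}\|_{L^1}\big).
\]
On $\{\tau\le T\}$, right continuity gives $Y_\tau\ge R$, and therefore
$\cE_\tau\ge e^{R/\eps-C_1}$. Markov's inequality yields
$\PP(\tau\le T)\le e^{C_1}e^{-R/\eps}$.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{pro:low}
For every control $\pi=(\sigma,\rho)$ and every $\alpha>0$,
\[
\liminf_{\eps\to0}\eps\log\PP\big(|\ue-u^\pi|_T<\alpha\big)\ge-L_T(\pi).
\]
\end{proposition}

\begin{proof}
\textbf{Step 1. Truncation.} Let $\rho_j=(j^{-1}\vee\rho)\wedge j$ on
$[0,T]\times E_j$ and $\rho_j=1$ elsewhere, and put $\pi_j=(\sigma,\rho_j)$.
Since $\rho_j$ lies between $1$ and $\rho$, we have $L_T(\pi_j)\le L_T(\pi)$
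and $|\rho_j-\rho|\le|\rho-1|$. By dominated convergence,
$b_{\pi_j}(\cdot,u^\pi)\to b_\pi(\cdot,u^\pi)$ in $L^1(0,T;\hh)$. Then
\eqref{eq:S} and Proposition \ref{pro:stab} give $|u^{\pi_j}-u^\pi|_T\to0$. We
may therefore assume that $\log\rho$ is bounded and vanishes outside a set of
finite measure.

\textbf{Step 2. Change of measure.} Define $\QQ$ by
\[
\log\frac{d\QQ}{d\PP}=\frac1{\sqrt\eps}\int_0^T(\sigma,dW)_U
-\frac1{2\eps}\int_0^T\|\sigma\|_U^2dt
+\int\log\rho\,dN-\frac1\eps\int(\rho-1)\,d\lambda_T .
\]
By Girsanov's theorem (\cite[Chapter 10]{DZ}, \cite[Section III.3]{JS}),
$\QQ$ is a probability measure equivalent to $\PP$. Under $\QQ$, the process
$W^\QQ=W-\eps^{-1/2}\int_0^\cdot\sigma\,ds$ is a cylindrical Wiener process
and $N$ has compensator $\eps^{-1}\rho\lambda_T$. Put
$\tilde N^\QQ=N-\eps^{-1}\rho\lambda_T$. Then
\begin{equation}\label{eq:dens}
\eps\log\frac{d\QQ}{d\PP}=L_T(\pi)+\sqrt\eps\int_0^T(\sigma,dW^\QQ)_U
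+\eps\int\log\rho\,d\tilde N^\QQ .
\end{equation}
Under $\QQ$, the last two terms have mean zero and variance $O(\eps)$.

\textbf{Step 3. Concentration under $\QQ$.} Take $r$ and $K$ from Proposition
\ref{pro:stab} for $R=L_T(\pi)+1$. Let $\eta\in(0,1]$ satisfy $K\eta<\alpha$.
Put
\[
w=u-S[b_\pi(\cdot,u)],\qquad\tau=\inf\{t\in[0,T]:|w(t)|>\eta\}.
\]
As before, $|u(t-)|\le r$ on $(0,\tau\wedge T]$, and $|u-u^\pi|_T<\alpha$ on
$\{\tau=\infty\}$. Inequality \eqref{eq:key} becomes
\[
|w(t)|^2\le2\int_0^t(w(s-),dZ^\QQ)+[Z]_t,\qquad
Z^\QQ(t)=\sqrt\eps\int_0^tg\,dW^\QQ+\eps\int_0^t\!\!\int_Eh\,d\tilde N^\QQ .
\]
Stopped at $\tau$, the stochastic integral is a square integrable
$\QQ$-martingale. Hence
\[
\eta^2\,\QQ(\tau\le T)\le\EE^\QQ[Z]_{\tau\wedge T}
\le\eps T(C_g+C_h\sup\rho)(1+r^2).
\]
Together with \eqref{eq:dens}, this shows that the event
\[
\Omega_\eps=\Big\{\tau=\infty,\
\eps\log\frac{d\QQ}{d\PP}\le L_T(\pi)+\eta\Big\}
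\]
satisfies $\QQ(\Omega_\eps)\to1$. Finally,
\[
\PP\big(|u-u^\pi|_T<\alpha\big)\ge\PP(\Omega_\eps)
\ge e^{-(L_T(\pi)+\eta)/\eps}\,\QQ(\Omega_\eps).
\]
Let $\eps\to0$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set $\{I\le R\}=\bigcap_{R'>R}\cK_{R'}$ is compact by Proposition
\ref{pro:comp}.

Let $\mathbf C$ be closed and $0<R<\inf_{\mathbf C}I$. The compact set $\cK_R$
does not meet $\mathbf C$, so it is at a positive distance from $\mathbf C$.
Proposition \ref{pro:up} gives
$\limsup\eps\log\PP(\ue\in\mathbf C)\le-R$. Let
$R\uparrow\inf_{\mathbf C}I$. If this infimum is zero, there is nothing to
prove.

Let $\mathbf G$ be open. If $u^\pi\in\mathbf G$, then $\mathbf G$ contains a
ball around $u^\pi$, and Proposition \ref{pro:low} gives
$\liminf\eps\log\PP(\ue\in\mathbf G)\ge-L_T(\pi)$. Take the supremum over all
such $\pi$.
\end{proof}

\section{Example: the fractional Chafee-Infante equation}\label{s5}

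Let $\nu>0$ and $F(s)=\nu(s^3-s)-\delta s$. The drift in \eqref{eq:spde} is
then $(-\Delta)^\gamma u+\nu(u^3-u)$, and $(F_1)$-$(F_3)$ hold with $p=3$ and
$k_4=\nu+\delta$. For this nonlinearity, the restriction
$p+1\le2d/(d-2\gamma)$ amounts to $\gamma\ge d/4$. Theorem \ref{thm:main}
applies in every dimension and for every $\gamma\in(0,1)$. It also covers the
jump coefficient of Remark \ref{rem:env}, for which each mode has its own
independent Poisson process.

\begin{thebibliography}{99}

\bibitem{Av} Y. Averboukh, Extremal shift rule for continuous-time zero-sum
Markov games, arXiv:1412.0643.

\bibitem{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes
de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{BCD} A. Budhiraja, J. Chen and P. Dupuis, Large deviations for
stochastic partial differential equations driven by a Poisson random measure,
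\emph{Stochastic Process. Appl.} 123 (2013), 523--560.

\bibitem{BDM} A. Budhiraja, P. Dupuis and V. Maroulas, Variational
representations for continuous time processes, \emph{Ann. Inst. Henri
Poincar\'e Probab. Stat.} 47 (2011), 725--747.

\bibitem{DZ} G. Da Prato and J. Zabczyk, \emph{Stochastic Equations in
Infinite Dimensions}, Cambridge University Press, 1992.

\bibitem{FK} J. Feng and T. G. Kurtz, \emph{Large Deviations for Stochastic
Processes}, American Mathematical Society, 2006.

\bibitem{FW} M. I. Freidlin and A. D. Wentzell, \emph{Random Perturbations of
Dynamical Systems}, 3rd ed., Springer, 2012.

\bibitem{GaS} A. Ganguly and P. Sundar, A class of stochastic partial
differential equations with jumps in fluid dynamics: large and moderate
deviation asymptotics, arXiv:2610.05837.

\bibitem{GS} I. Gy\"ongy and D. \v{S}i\v{s}ka, It\^o formula for processes
taking values in intersection of finitely many Banach spaces, \emph{Stoch.
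Partial Differ. Equ. Anal. Comput.} 5 (2017), 428--455; arXiv:1609.01320.

\bibitem{JS} J. Jacod and A. N. Shiryaev, \emph{Limit Theorems for Stochastic
Processes}, 2nd ed., Springer, 2003.

\bibitem{KS} N. N. Krasovskii and A. I. Subbotin, \emph{Game-Theoretical
Control Problems}, Springer, 1988.

\bibitem{LSZZ} W. Liu, Y. Song, J. Zhai and T. Zhang, Large and moderate
deviation principles for McKean-Vlasov SDEs with jumps, arXiv:2011.08403.

\bibitem{MSZ} A. Matoussi, W. Sabbagh and T. Zhang, Large deviation principles
of obstacle problems for quasilinear stochastic PDEs, \emph{Appl. Math.
Optim.} 83 (2021), 849--879.

\bibitem{RS} A. Rakhlin and K. Sridharan, On equivalence of martingale tail
bounds and deterministic regret inequalities, arXiv:1510.03925.

\bibitem{SZ} A. \'Swi\k{e}ch and J. Zabczyk, Large deviations for stochastic
PDE with L\'evy noise, arXiv:1003.1700.

\bibitem{WZZ} W. Wu, J. Zhai and J. Zhu, Large deviations for locally monotone
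stochastic partial differential equations driven by L\'evy noise,
arXiv:2401.11385.

\bibitem{XCV} J. Xu, T. Caraballo and J. Valero, Dynamics and large deviations
for fractional stochastic partial differential equations with L\'evy noise,
arXiv version of January 2025.

\end{thebibliography}

\end{document}
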